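\documentclass[11pt]{article}
\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On averaging, Reeb fields and bi-contact surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hozoori's theorem that an Anosov 3-flow is supported by a
bi-contact structure in which a Reeb field of one contact structure is tangent to the
other, and that its periodic orbits can be pushed to Legendrian-transverse knots. The
contact forms are given by a formula: we average an arbitrary 1-form of the right sign
twice along the flow. The knots are closed orbits of a perturbed vector field, and they
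exist for every supporting bi-contact structure. Both arguments apply to $C^1$ vector
fields. The contact forms are $C^1$ when the vector field is $C^2$, and we show by an
example that this cannot be achieved for all $C^{1+}$ vector fields.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{1}

Since the work of Handel-Thurston \cite{handel} and Goodman \cite{goodman}, Dehn surgery
has been a principal source of Anosov flows in dimension three. In the 1990s, Mitsumatsu
\cite{mitsumatsu} and Eliashberg-Thurston \cite{confoliations} found that such a flow
directs the intersection of a positive and a negative contact structure. Salmoiraghi
\cite{sal1,sal2} brought the two subjects together by defining surgeries on these
\emph{bi-contact structures}. His operations take place along a
\emph{Legendrian-transverse knot}, that is, a knot tangent to one of the contact
structures and transverse to the other. To compare them with Goodman's surgery, he needs
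a Reeb field of one structure to lie in the other near a periodic orbit.

Hozoori \cite[Theorem~1.10]{hoz} addressed this requirement. His theorem asserts that,
for each periodic orbit $\gamma_0$ of an Anosov flow, some supporting bi-contact
structure $(\xi_-,\xi_+=\ker\alpha_+)$ satisfies $R_{\alpha_+}\subset\xi_-$ near
$\gamma_0$, and that $\gamma_0$ can be moved through Legendrian-transverse knots by an
isotopy with arbitrarily small support. The aim of this paper is to prove both assertions
by elementary means.

\vskip0.4cm
\noindent\fbox{\parbox{0.97\textwidth}{%
\textbf{Assumptions:} Throughout, $M$ is a closed connected oriented 3-manifold, $X$ is a
nowhere zero vector field on $M$ of class at least $C^1$, and $\phi^t$ is its flow. As in
\cite{hoz}, the invariant bundles of (projectively) Anosov flows are taken to be
orientable. Contact forms are $C^1$, with one exception: in the case $k=1$ of
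Theorem~\ref{reebintro} they are continuous forms with continuous exterior derivative
(see Section~\ref{2.2}).}}
\vskip0.4cm

The first assertion holds on the whole manifold.

\begin{theorem}\label{reebintro}
An Anosov vector field of class $C^k$, $1\leq k\leq\infty$, is supported by a bi-contact
structure $(\xi_-=\ker\alpha_-,\xi_+=\ker\alpha_+)$ with $R_{\alpha_+}\subset\xi_-$ at
every point of $M$. The forms $\alpha_\pm$ and $d\alpha_\pm$ are of class $C^{k-1}$.
\end{theorem}

The forms are
\[
\alpha_+=\int_0^T\!\!\int_0^T(\phi^{s+t})^*\sigma\;ds\,dt,\qquad
\alpha_-=\iota_Xd\alpha_+,
\]
where $\sigma$ is any $C^k$ form that kills $X$ and has prescribed signs on the stable
and unstable directions, and $T$ is large. The second assertion turns out not to depend
on the first.

\begin{theorem}\label{pushintro}
Let $(\xi_-,\xi_+)$ be any $C^1$ bi-contact structure supporting a $C^1$ Anosov vector
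field, and let $U$ be a neighborhood of a periodic orbit $\gamma_0$. Some isotopy
supported in $U$ carries $\gamma_0$ through knots $\gamma_t$, $t\in[0,1]$, which for
$t>0$ are Legendrian for $\xi_+$ and transverse to $\xi_-$.
\end{theorem}

For $C^2$ vector fields, these two theorems contain Hozoori's theorem. In \cite{hoz},
however, it is stated for $C^{1+}$ vector fields, those with H\"older continuous
derivative. In that class, Theorem~\ref{pushintro} gives the second assertion as stated,
while Theorem~\ref{reebintro} gives the first with continuous forms having continuous
exterior derivative, in place of $C^1$ forms. Some such change is unavoidable, because
with $C^1$ forms the first assertion is false in that class.

\begin{proposition}\label{sharpintro}
For each $0<\epsilon<1$, there is a volume preserving Anosov vector field $X$ of class
$C^{1+\epsilon}$, with a periodic orbit $\gamma_0$, such that no neighborhood of
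$\gamma_0$ carries $C^1$ contact forms $\alpha,\beta$ with
$\alpha(X)=\beta(X)=\beta(R_\alpha)=0$.
\end{proposition}

Let us compare with the earlier proofs. The one in \cite{hoz} selects a norm whose
expansion rates are constant along $\gamma_0$, proves a H\"older approximation lemma in
order to smooth the resulting forms without changing them on $\gamma_0$, and finally
extends a contact structure from a neighborhood of $\gamma_0$ to $M$. The closest work to
ours is Hozoori's later paper \cite{strong}. Its Theorem~A contains the global statement
of Theorem~\ref{reebintro} for smooth flows, and it is remarked there that $C^2$
suffices. That proof rests on an \emph{asymptotic synchronization} theorem, which deforms
the norms on the invariant bundles until the derivatives of their expansion rates along
the flow become small. The resulting \emph{strongly adapted} contact forms have since
been used in \cite{plugs,pinsky,tsang}.

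Two ideas below are borrowed. The choice $\alpha_-=\mathcal L_X\alpha_+$ comes from
\cite{strong}. Averaging along the flow is the classical way to construct adapted norms
\cite{holmes,hps}, and it also drives the synchronization in \cite{strong}. Our
contribution is to average the differential form itself, exactly twice. Its first two
derivatives along the flow are then expressed by finite differences, whose signs are
evident. No expansion rates, limiting process, subsequent smoothing or regularity theory
of the invariant bundles is needed. For Theorem~\ref{pushintro} we use only the
persistence of a hyperbolic closed orbit.

The same notation also yields a brief proof of the characterization of volume preserving
flows in \cite[Theorem~1.6]{hoz}, which we include. Proposition~\ref{sharpintro} shows
that here, too, $C^2$ cannot be replaced by $C^{1+}$.

\begin{theorem}[Hozoori]\label{cartanintro}
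For a $C^2$ projectively Anosov vector field $X$, the following are equivalent:

(1) $X$ is Anosov and preserves a continuous volume form.

(2) $X$ is supported by the kernels of a $(-1)$-Cartan structure $(\alpha_-,\alpha_+)$.

(3) $X$ is supported by a bi-contact structure $(\xi_-=\ker\alpha_-,\xi_+=\ker\alpha_+)$
with $R_{\alpha_+}\subset\xi_-$ and $R_{\alpha_-}\subset\xi_+$.
\end{theorem}

Section~\ref{2} fixes the definitions. Theorems~\ref{reebintro} and~\ref{pushintro} are
proved in Sections~\ref{3} and~\ref{4}, and the latter also draws the consequence for
surgeries. The remaining sections are not needed for these proofs: Section~\ref{5}
constructs the example of Proposition~\ref{sharpintro}, and Section~\ref{6} treats
invariant volume forms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{2}

We recall only what will be used. A general reference on the dynamics is \cite{hflows}.

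\subsection{Anosov flows}\label{2.1}

\begin{definition}
The vector field $X$ is \emph{Anosov} if there are a continuous invariant splitting
$TM=E^{ss}\oplus E^{uu}\oplus\langle X\rangle$ into line bundles, a norm, and constants
$C,\lambda>0$ such that, for all $t\geq0$,
\[
\|\phi^t_*v\|\leq Ce^{-\lambda t}\|v\|\quad(v\in E^{ss}),\qquad
\|\phi^t_*v\|\geq C^{-1}e^{\lambda t}\|v\|\quad(v\in E^{uu}).
\]
\end{definition}

Since $M$ is compact, the choice of continuous norms on $E^{ss}$ and $E^{uu}$ affects
only $C$. We fix continuous sections $e_s$ of $E^{ss}$ and $e_u$ of $E^{uu}$ such that
$(e_s,e_u,X)$ is a positive frame. By continuity in $t$, the map $\phi^t_*$ sends each of
$e_s,e_u$ to a positive multiple of the same section.

\subsection{Bi-contact structures}\label{2.2}

A 1-form $\alpha$ is a \emph{positive} (\emph{negative}) \emph{contact form} if
$\alpha\wedge d\alpha$ is a positive (negative) volume form. Its \emph{Reeb field}
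$R_\alpha$ is determined by $\iota_{R_\alpha}d\alpha=0$ and $\alpha(R_\alpha)=1$. A
\emph{bi-contact structure} $(\xi_-,\xi_+)$ consists of the kernels of a negative and a
positive contact form, assumed transverse. It \emph{supports} $X$ if
$X\subset\xi_-\cap\xi_+$. Every $C^1$ Anosov vector field is supported by some $C^1$
bi-contact structure \cite{mitsumatsu,confoliations} (see \cite{hoz3} for this
regularity). We quote this only to note that Theorem~\ref{pushintro} is never vacuous.

The definitions above make sense verbatim when $\alpha$ is continuous and $d\alpha$,
taken in the sense of distributions, is continuous. This is their meaning in
Theorem~\ref{reebintro} for $k=1$. Such forms arise because the pullback of a $C^1$ form
$\sigma$ by a $C^1$ diffeomorphism $f$ is merely continuous, but still satisfies
$d(f^*\sigma)=f^*d\sigma$, as one sees by smooth approximation.

Write $L=\iota_Xd$. By Cartan's formula, $L$ agrees with $\mathcal L_X$ on $C^1$ forms
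that kill $X$. If $\alpha(X)=0$, then expanding the wedge product gives
\begin{equation}\label{contact}
(\alpha\wedge d\alpha)(e_s,e_u,X)=\alpha(e_u)\,L\alpha(e_s)-\alpha(e_s)\,L\alpha(e_u).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Averaging twice along the flow}\label{3}

Among the continuous 1-forms $\omega$ with $\omega(X)=0$, consider the two quadrants
\[
Q_+=\{\omega(e_u)>0>\omega(e_s)\},\qquad Q_-=\{\omega(e_u)>0,\ \omega(e_s)>0\},
\]
where the inequalities are required at every point. Both are preserved by every
$\phi^{t*}$. We look for a form whose successive derivatives along the flow alternate
between them.

\begin{proof}[Proof of Theorem~\ref{reebintro}]
Choose $\sigma\in Q_+$ of class $C^k$. For instance, approximate any element of $Q_+$
uniformly by a smooth form $\tau$, and put $\sigma=\tau-\tau(X)\theta$, where $\theta$ is
a fixed $C^k$ form with $\theta(X)=1$. As $|\sigma|$ is a norm on each of $E^{uu}$ and
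$E^{ss}$, there is $T>0$ such that
\begin{equation}\label{two}
|\sigma(\phi^T_*v)|>2|\sigma(v)|\quad(0\neq v\in E^{uu}),\qquad
|\sigma(\phi^T_*v)|<\tfrac12|\sigma(v)|\quad(0\neq v\in E^{ss}).
\end{equation}
Define two operators on forms by
\[
A\omega=\int_0^T\phi^{t*}\omega\,dt,\qquad D\omega=\phi^{T*}\omega-\omega.
\]
They commute with each other, with $d$ and with $\iota_X$, because each $\phi^{t*}$ does.
Integrating $\frac{d}{dt}\phi^{t*}\sigma=\phi^{t*}L\sigma$ gives $LA\sigma=D\sigma$. Set
\[
\alpha_+=A^2\sigma,\qquad\alpha_-=AD\sigma,\qquad\text{so that}\qquad
L\alpha_+=\alpha_-,\qquad L\alpha_-=D^2\sigma.
\]
The flow is $C^k$, so $\alpha_\pm$, $d\alpha_+=A^2d\sigma$ and $d\alpha_-=AD\,d\sigma$ are
all $C^{k-1}$.

At a given point, let $a_j=\sigma(\phi^{jT}_*e_u)$ and $b_j=-\sigma(\phi^{jT}_*e_s)$.
These numbers are positive, and (\ref{two}) says that $a_{j+1}>2a_j$ and $b_j>2b_{j+1}$.
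Hence
\begin{align*}
D\sigma(e_u)&=a_1-a_0>0, & D^2\sigma(e_u)&=a_2-2a_1+a_0>0,\\
D\sigma(e_s)&=b_0-b_1>0, & D^2\sigma(e_s)&=-(b_0-2b_1+b_2)<0.
\end{align*}
Thus $D\sigma\in Q_-$ and $D^2\sigma\in Q_+$. Since $A$ preserves both quadrants,
\[
\alpha_+\in Q_+,\qquad L\alpha_+=\alpha_-\in Q_-,\qquad L\alpha_-\in Q_+.
\]
By (\ref{contact}), $\alpha_+$ is a positive contact form and $\alpha_-$ is a negative
one. Their kernels contain $X$, and are transverse because the two forms agree in sign on
$e_u$ and disagree on $e_s$. Finally,
$\alpha_-(R_{\alpha_+})=d\alpha_+(X,R_{\alpha_+})=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Legendrian-transverse knots and bi-contact surgeries}\label{4}

We now tilt $X$ inside $\xi_+$ and follow the periodic orbit.

\begin{proof}[Proof of Theorem~\ref{pushintro}]
Write $\xi_\pm=\ker\alpha_\pm$, and choose a $C^1$ vector field $V$ with $\alpha_+(V)=0$
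and $\alpha_-(V)=1$. The return map of $X+tV$ to a small disk transverse to $\gamma_0$ is
$C^1$ jointly in the point and in $t$. For $t=0$, its derivative at the fixed point does
not have the eigenvalue $1$, since $\gamma_0$ is hyperbolic. By the implicit function
theorem, $\gamma_0$ continues to a $C^1$ family of closed orbits $\gamma_t$ of $X+tV$,
for $0\leq t\leq t_0$. We have
\[
\alpha_+(X+tV)=0,\qquad\alpha_-(X+tV)=t,
\]
so $\gamma_t$ is Legendrian for $\xi_+$, and transverse to $\xi_-$ when $t>0$.

To make the isotopy ambient, take a tubular neighborhood $S^1\times\mathbb R^2\subset U$
of $\gamma_0$ and a bump function $\chi$ on $\mathbb R^2$ with $\chi(0)=1$. If $t_0$ is
small, then $\gamma_t$ is the graph of a small map $c_t:S^1\to\mathbb R^2$, and the maps
$(s,w)\mapsto(s,w+\chi(w)c_t(s))$ are diffeomorphisms taking $\gamma_0$ to $\gamma_t$.
Rescale $t$ to $[0,1]$.
\end{proof}

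\begin{remark}\label{reebpush}
For the forms of Theorem~\ref{reebintro} with $k\geq2$, one can also push $\gamma_0$
along $R=R_{\alpha_+}$, as is done in \cite{sal1,sal2,hoz}. Indeed, $R$ is $C^1$ because
$\alpha_+$ and $d\alpha_+$ are. Its flow $\psi^t$ preserves $\alpha_+$, and
\[
\tfrac{d}{dt}\big|_{t=0}\,\alpha_-(\psi^t_*X)=d\alpha_-(R,X)\neq0,
\]
since $R$ and $X$ span the contact plane $\xi_-$. Hence $\psi^t(\gamma_0)$ is
Legendrian-transverse for small $t>0$.
\end{remark}

Salmoiraghi's operations \cite{sal1,sal2} apply along such a Reeb push-off, and he shows
that the operation of \cite{sal2} then produces the same flows as Goodman's. (His sign
convention is the opposite of ours, which amounts to reversing the orientation of $M$.)
We thus recover the application given in \cite{hoz}.

\begin{corollary}
For a $C^2$ Anosov vector field, Salmoiraghi's surgeries are available as close as one
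likes to any periodic orbit, and Goodman's surgery is realized by the operation of
\cite{sal2}.
\end{corollary}

Up to orbit equivalence this covers $C^1$ Anosov vector fields as well, since by
structural stability each of them is orbit equivalent to a smooth one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An obstruction below $C^2$}\label{5}

The proof in \cite{hoz} tests the plane field $\langle X,R_{\alpha_+}\rangle$ by
differentiating along $X$ only. We show that a rough shear can prevent this plane field
from being a $C^1$ contact structure, whatever the choice of $\alpha_+$.

\begin{proof}[Proof of Proposition~\ref{sharpintro}]
Let $X_0$ be the suspension of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\gamma_0$ be the
orbit of the fixed point. Take a flow box with coordinates $(x,y,z)$ in which
$X_0=\partial_z$, the invariant volume is $dx\wedge dy\wedge dz$, and $\gamma_0$ is the
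$z$-axis. Let $H(x)$ satisfy $H(0)=H'(0)=0$, with $H''$ an $\epsilon$-H\"older nowhere
differentiable function. Let $\chi$ be a smooth bump function in the box, equal to $1$
near the origin, and put
\[
K=\kappa\chi H,\qquad X=X_0-K_y\,\partial_x+K_x\,\partial_y.
\]
Then $X$ is $C^{1+\epsilon}$, preserves the volume, and has $\gamma_0$ as an orbit. For
small $\kappa>0$ it is $C^1$-close to $X_0$, hence Anosov with orientable invariant
bundles. Near the origin, $X=\partial_z+h(x)\partial_y$ with $h=\kappa H'$.

Suppose that $\alpha$ and $\beta$ exist near the origin. With $\eta=dy-h(x)\,dz$, we can
write $\alpha=p\,dx+q\,\eta$ and $\beta=u\,dx+v\,\eta$, where $p,q,u,v$ are $C^1$. Since
$L\eta=h'\,dx$,
\[
L\alpha=(Xp+qh')\,dx+(Xq)\,\eta .
\]
Both $L\alpha$ and $\beta$ vanish on the plane $\langle X,R_\alpha\rangle$, so they are
proportional:
\begin{equation}\label{obstruction}
h'\,qv=u\,Xq-v\,Xp.
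\end{equation}
Neither $q$ nor $v$ vanishes on an open set, because $\ker dx$ is integrable. So
$qv\neq0$ at some point $(x_0,y_0,z_0)$. Regard $p,q,u,v$ as $C^1$ functions of $(x,t)$
by means of the map $(x,t)\mapsto(x,y_0+th(x),z_0+t)$, whose $t$-derivative is $X$. For
small $\delta>0$ and $x$ near $x_0$, integration of (\ref{obstruction}) gives
\begin{equation}\label{integrated}
h'(x)\int_0^\delta qv\,dt=\int_0^\delta(u\,q_t-v\,p_t)\,dt,
\end{equation}
and the integral on the left is a nonvanishing $C^1$ function of $x$.

For any $C^1$ functions $F,G$, the function $x\mapsto\int_0^\delta FG_t\,dt$ is $C^1$,
with derivative
\[
\big[FG_x\big]_{t=0}^{t=\delta}+\int_0^\delta(F_xG_t-F_tG_x)\,dt.
\]
For smooth $F,G$ this is integration by parts, and the general case follows by $C^1$
approximation, since the formula involves only first derivatives. So the right side of
(\ref{integrated}) is $C^1$, and therefore $h'=\kappa H''$ is $C^1$ near $x_0$. This is a
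contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant volume forms and $(-1)$-Cartan structures}\label{6}

The vector field $X$ is \emph{projectively Anosov} if the induced flow on
$TM/\langle X\rangle$ preserves a continuous splitting into two line bundles, and the
ratio of its stretch factors on them grows exponentially, uniformly on $M$. A negative
and a positive contact form make up a \emph{$(-1)$-Cartan structure} \cite{perrone} if
\[
\alpha_+\wedge d\alpha_+=-\alpha_-\wedge d\alpha_-,\qquad
\alpha_-\wedge d\alpha_+=\alpha_+\wedge d\alpha_-=0.
\]
In this section only, we use three classical facts, which are also used in \cite{hoz}.
\begin{itemize}
\item[(i)] If the induced flow on $TM/\langle X\rangle$ is uniformly hyperbolic, then $X$
is Anosov \cite{doering}.
\item[(ii)] For a $C^2$ Anosov 3-flow, the weak bundles
$E^s=E^{ss}\oplus\langle X\rangle$ and $E^u=E^{uu}\oplus\langle X\rangle$ are $C^1$
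\cite{hps,regular}.
\item[(iii)] A continuous invariant volume form of a $C^2$ Anosov flow is $C^1$, by the
Liv\v{s}ic regularity theorem \cite{hflows}.
\end{itemize}
Note also that a 3-form is determined by its contraction with $X$, and that
\begin{equation}\label{mixed}
\iota_X(\alpha\wedge d\beta)=L\beta\wedge\alpha\qquad\text{whenever }\alpha(X)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cartanintro}]
Contracting with $R_{\alpha_\pm}$ shows that $R_{\alpha_\pm}\subset\xi_\mp$ is equivalent
to $\alpha_\mp\wedge d\alpha_\pm=0$. So (2) implies (3).

Assume (3). By (\ref{mixed}), $L\alpha_\pm\wedge\alpha_\mp=0$, and hence
$\mathcal L_X(\alpha_-\wedge\alpha_+)=0$. The volume form $\Omega$ defined by
$\iota_X\Omega=\alpha_-\wedge\alpha_+$ is therefore invariant (compare the closed pairs of
Massoni \cite{massoni}). Moreover, as $\alpha_-\wedge\alpha_+$ is an invariant area form
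on $TM/\langle X\rangle$, the product of the two stretch factors stays between positive
constants. Their ratio grows exponentially, so one grows and the other decays
exponentially. Now (i) gives (1).

Assume (1), with invariant positive volume form $\Omega$. We follow the construction of
\cite{hoz}. By (ii), there is a $C^1$ form $\sigma$ with kernel $E^s$. Let
$\alpha_u=A\sigma$, with $A$ as in Section~\ref{3}. This form is $C^1$, has kernel $E^s$,
and for large $T$ satisfies $L\alpha_u=D\sigma=r\alpha_u$ with $r>0$. Let $\alpha_s$ be
the form with kernel $E^u$ and $\alpha_s\wedge\alpha_u=\iota_X\Omega$. It is $C^1$ by
(ii) and (iii), and the invariance of $E^u$ and $\Omega$ forces $L\alpha_s=-r\alpha_s$.
Then $\alpha_\pm=\alpha_u\mp\alpha_s$ satisfy $L\alpha_\pm=r\alpha_\mp$ and
$\alpha_-\wedge\alpha_+=2\iota_X\Omega$. By (\ref{mixed}),
\[
\alpha_\pm\wedge d\alpha_\pm=\pm2r\,\Omega,\qquad\alpha_\mp\wedge d\alpha_\pm=0,
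\]
which gives (2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{doering} C.~I. Doering, \emph{Persistently transitive vector fields on
three-dimensional manifolds}, in Dynamical Systems and Bifurcation Theory, Pitman Res.
Notes Math. Ser. 160 (1987), 59--89.

\bibitem{confoliations} Y. Eliashberg and W. Thurston, \emph{Confoliations}, Univ.
Lecture Ser. 13, Amer. Math. Soc., 1998.

\bibitem{hflows} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows}, Zurich Lectures
in Advanced Mathematics, Eur. Math. Soc., 2019.

\bibitem{goodman} S. Goodman, \emph{Dehn surgery on Anosov flows}, in Geometric Dynamics,
Lecture Notes in Math. 1007, Springer, 1983, 300--307.

\bibitem{handel} M. Handel and W. Thurston, \emph{Anosov flows on new three manifolds},
Invent. Math. 59 (1980), 95--103.

\bibitem{regular} B. Hasselblatt, \emph{Regularity of the Anosov splitting and of
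horospheric foliations}, Ergodic Theory Dynam. Systems 14 (1994), 645--666.

\bibitem{hps} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes
in Math. 583, Springer, 1977.

\bibitem{holmes} R.~B. Holmes, \emph{A formula for the spectral radius of an operator},
Amer. Math. Monthly 75 (1968), 163--166.

\bibitem{hoz3} S. Hozoori, \emph{Symplectic geometry of Anosov flows in dimension three
and bi-contact topology}, arXiv:2009.02768.

\bibitem{hoz} S. Hozoori, \emph{On Anosovity, divergence and bi-contact surgery},
arXiv:2109.00566.

\bibitem{strong} S. Hozoori, \emph{Strongly adapted contact geometry of Anosov 3-flows},
arXiv:2410.21208.

\bibitem{plugs} S. Hozoori, \emph{Bi-contact plugs and dynamical hyperbolicity},
arXiv:2610.11243.

\bibitem{massoni} T. Massoni, \emph{Anosov flows and Liouville pairs in dimension three},
Algebr. Geom. Topol. 25 (2025), 1793--1838.

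\bibitem{mitsumatsu} Y. Mitsumatsu, \emph{Anosov flows and non-Stein symplectic
manifolds}, Ann. Inst. Fourier 45 (1995), 1407--1421.

\bibitem{perrone} D. Perrone, \emph{Taut contact hyperbolas on three-manifolds}, Ann.
Global Anal. Geom. 60 (2021).

\bibitem{pinsky} T. Pinsky and F. Salmoiraghi, \emph{New Anosov flows via bicontact
structures}, arXiv:2603.22250.

\bibitem{sal1} F. Salmoiraghi, \emph{Surgery on Anosov flows using bi-contact geometry},
arXiv:2104.07109.

\bibitem{sal2} F. Salmoiraghi, \emph{Goodman surgery and projectively Anosov flows},
arXiv:2202.01328.

\bibitem{tsang} C.~C. Tsang, \emph{Legendrian position of veering triangulations},
arXiv:2604.06690.

\end{thebibliography}

\end{document}
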